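# Increasing subsequences and search trees for wreath products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\sigma$ be a uniform element of the $n$-fold wreath product of a nontrivial group $\Gamma\subseteq S_m$, acting on $N=m^n$ points. We show that the longest increasing subsequence of $\sigma$, divided by a power $N^\alpha$, converges almost surely to a limit without atoms, at a polynomial rate in $N$. This includes the standard Sylow $p$-subgroups of $S_{p^n}$, where only bounds with different exponents were known. We also find the exponent and the limit for the height of the binary search tree of $\sigma$. Of two conjectures of Peca-Medlin and Zhong on heights for $S_k^n\rtimes S_n$, one is proved and the other is disproved and corrected.

## 1. Introduction

How long is the longest increasing subsequence $L(\sigma)$ of a random permutation? For $\sigma$ uniform in $S_N$ this is Ulam's problem. Vershik–Kerov and Logan–Shepp showed that $L(\sigma)\sim2\sqrt N$, and Baik, Deift and Johansson found the fluctuations; see the book [17]. A companion statistic is the height of the binary search tree built from $\sigma(1),\dots,\sigma(N)$. Write $H(\sigma)$ for the number of nodes on a longest path from the root. Devroye [8] proved that $H(\sigma)/\log N$ tends in probability to
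$$c^*=\min_{z>1}\frac{2z-1}{\log z}=4.311\ldots. \tag{1}$$

This paper treats both statistics for wreath products. For $\gamma\in S_m$ and $\tau_1,\dots,\tau_m\in S_k$, define $\sigma=\gamma[\tau_1,\dots,\tau_m]\in S_{km}$ by
$$\sigma\big((i-1)k+j\big)=(\gamma(i)-1)k+\tau_i(j).$$
Thus $\tau_i$ acts inside the $i$th block and $\gamma$ moves the blocks. For a subgroup $\Gamma\subseteq S_m$, put $\Gamma_1=\Gamma$, and let $\Gamma_{n+1}$ consist of all $\gamma[\tau_1,\dots,\tau_m]$ with $\gamma\in\Gamma$ and $\tau_i\in\Gamma_n$. The group $\Gamma_n$ permutes $N=m^n$ points. For example, with $\Gamma=C_2$ and $n=3$, the element $21[2134,3421]$ is
$$\begin{matrix}1&2&3&4&5&6&7&8\\6&5&7&8&3&4&2&1\end{matrix}$$
and has $L=3$.

Familiar cases are:

- $\Gamma=C_p$, which gives a Sylow $p$-subgroup of $S_{p^n}$;
- $\Gamma=C_2$, which gives the *butterfly permutations* produced by Gaussian elimination with partial pivoting on random butterfly matrices [12];
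- $\Gamma=S_m$, which gives all automorphisms of the rooted $m$-ary tree of depth $n$.

Peca-Medlin and Zhong [12] took up Ulam's problem for cyclic $\Gamma$. They bounded $\mathbb EL$ between two different powers of $N$. For $C_2$ their exponents are about $0.585$ and $0.833$, and a numerical fit gave $0.682$. The true order of the mean and the limit law were left open. In [13] they bounded $\mathbb EH$ for $C_2$ between $(2+o(1))N^{\log_2(3/2)}$ and $O(N^{0.914})$, and asked for a description of its mean and distribution. Two special cases of our results answer these questions asymptotically. All the groups $\Gamma_n$ are sampled on one probability space, as described in Section 2.1.

**Example 1.1 (Sylow $p$-subgroups).**

**Theorem 1.** *Let $\Gamma=C_p$, let $\sigma_n$ be uniform in $\Gamma_n$, and put $N=p^n$. There are constants $0<\alpha_p<1$ and $c,\eta>0$, and a positive random variable $W$ with mean one and no atoms, such that*
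$$\frac{L(\sigma_n)}{N^{\alpha_p}}\longrightarrow cW,\qquad \mathbb EL(\sigma_n)=cN^{\alpha_p}\big(1+O(N^{-\eta})\big).$$
*The convergence holds almost surely and in $L^s$ for every $s<\infty$. For $p=2$,*
$$0.669<\alpha_2<0.699 .$$

*Remarks.*

1. The fluctuations have the same order as the mean, so there is no law of large numbers.
2. For $p=2$, the number $\lambda=2^{\alpha_2}$ and the law of $W$ are characterized as follows. If $W_1,W_2$ are independent copies of $W$, then $\lambda W$ is distributed as $W_1+W_2$ or $\max(W_1,W_2)$, according to a fair coin. We have no closed form for $\lambda$.
3. The statistics $L$ and $H$ are not conjugation invariant. The results concern the copy of the group whose blocks are intervals.

**Example 1.2 (Butterfly trees).** Here the exponent is explicit.

**Theorem 2.** *Let $\Gamma=C_2$ and let $\sigma_n$ be uniform in $\Gamma_n$. Then $H(\sigma_n)/(3/2)^n$ converges, almost surely and in every $L^s$ with $s<\infty$, to a positive unbounded random variable $Y$. Moreover $\mathbb EY>2$.*

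So the lower bound of [13] has the right exponent, but its constant is not sharp.

Section 2 sets up labelled trees, chains and a fixed point equation. Section 3 proves convergence of $L$ for every $\Gamma$, and also for biased sampling. Section 4 shows that the limit has no atoms, obtains the rate, and bounds $\alpha_2$. Section 5 treats search trees, including the two conjectures of [13] on a single wreath product.

## 2. Background

This section describes the sampling (Section 2.1) and the recursion for increasing subsequences (Section 2.2). Section 2.3 reviews related recursions and constructs the candidate limit.

### 2.1 Labelled trees

Fix $m\ge2$ and a probability $\mu$ on $S_m$ with
$$0<\mu(\mathrm{id})<1 .$$
The vertices of the rooted $m$-ary tree are the finite words $v$ over $[m]=\{1,\dots,m\}$. Write $|v|$ for the length of $v$ and $v|k$ for its prefix of length $k$. Give the vertices independent labels $\gamma_v$ with law $\mu$, and let $\mathcal F_n$ be generated by the labels with $|v|<n$. Order $[m]^n$ lexicographically and put
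$$\sigma_n(v_1\cdots v_n)=\gamma_{\emptyset}(v_1)\,\gamma_{v|1}(v_2)\cdots\gamma_{v|n-1}(v_n).$$
Then $\sigma_{n+1}=\gamma_\emptyset[\tau_1,\dots,\tau_m]$, where the $\tau_i$ are the independent copies of $\sigma_n$ read from the $m$ subtrees.

If $\mu$ is uniform on $\Gamma$, then $\sigma_n$ is uniform on $\Gamma_n$. This description underlies the work of Abért and Virág [1] on the orders of random elements. For $m=2$, biased labels give the Mallows measures of [14].

### 2.2 Chains

Call $I\subseteq[m]^n$ a *chain* if $\sigma_n$ is increasing on $I$. For nonnegative weights $x=(x_v)_{|v|=n}$ let
$$\Phi_n(x)=\max_{I\text{ a chain}}\ \sum_{v\in I}x_v .$$
This function is convex, nondecreasing and positively homogeneous. With all weights equal to one it gives $L_n:=L(\sigma_n)$.

If $X$ is a function of the labelled tree, let $X_v$ be the same function of the subtree at $v$. For $X\ge0$ put $TX=\Phi_1(X_1,\dots,X_m)$. A set is increasing for $\gamma[\tau_1,\dots,\tau_m]$ exactly when it is increasing inside each block and the blocks it meets are increasing for $\gamma$. Hence
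$$T^jX=\Phi_j\big((X_v)_{|v|=j}\big),\qquad L_{n+j}=T^jL_n. \tag{2}$$

One moment inequality is used several times. If $X_1,\dots,X_m$ are independent copies of $X\ge0$ and $s\ge2$ is an integer, then
$$\mathbb E(X_1+\dots+X_m)^s\le m\|X\|_s^s+m^s\|X\|_1\|X\|_s^{s-1}. \tag{3}$$
To see this, expand the power. By log-convexity of moments, each mixed term has expectation at most $\mathbb EX\cdot\mathbb EX^{s-1}$.

### 2.3 Recursions with sums and maxima

Aldous and Bandyopadhyay [3] survey recursions of this kind. For $m=2$, replacing the maximum by a minimum gives distances in the series–parallel graph of Hambly and Jordan [11]; see also [4]. The closest limit theorem is that of Adhikari, Borga, Budzinski, Da Silva and Sénizergues [2]. They prove almost sure convergence of the rescaled $L$ for samples from the Brownian separable permuton, where the shape of the tree is itself random. For a single wreath product of symmetric groups, the first-order behavior of $L$ is due to Chatterjee and Diaconis [7].

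**Proposition 1.** *There are $\lambda>0$ and a law $\nu$ on $[0,\infty)$, with mean one and all moments finite, such that*
$$\lambda W\overset{d}{=}\Phi_1(W_1,\dots,W_m) \tag{4}$$
*when $W,W_1,\dots,W_m$ have law $\nu$ and $\gamma_\emptyset,W_1,\dots,W_m$ are independent. For every such pair, $1<\lambda<m$, and $W$ is almost surely positive and has unbounded support.*

*Proof.* Put $a=\mathbb EL_1$, so $a>1$. If $\mathbb EX=1$, Jensen's inequality gives $\mathbb ETX\ge a$. For each integer $s\ge 2$ with $a^s>m$, choose $b_s\ge1$ so large that $mb_s^s+m^sb_s^{s-1}\le a^sb_s^s$.

Consider the laws on $[0,\infty)$ with mean one and $\|X\|_s\le b_s$ for all these $s$. They form a nonempty, convex, weakly compact set. By (3), the map sending the law of $X$ to the law of $TX/\mathbb ETX$ preserves this set. The map is continuous there, by uniform integrability. The Schauder–Tychonoff theorem gives a fixed point, which solves (4).

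For any solution, $\lambda\ge a>1$. Also $\mathbb P(W=0)=\mathbb P(W=0)^m$, so $W>0$ almost surely. The right side of (4) equals $\sum W_i$ when $\gamma_\emptyset=\mathrm{id}$ and is strictly smaller otherwise. Thus $\lambda<m$. Finally, the essential supremum $M$ of $W$ satisfies $\lambda M\ge mM$, so $M=\infty$. $\square$

## 3. A General Theorem

This section proves convergence for every $\mu$ with $0<\mu(\mathrm{id})<1$.

**Theorem 3.** *The pair $(\lambda,\nu)$ in Proposition 1 is unique. There are a constant $0<c\le1$ and a function $W$ of the labels, with law $\nu$, such that*
$$L_n/\lambda^n\longrightarrow cW\quad\text{in }L^s\text{ for every }s<\infty .$$

The proof freezes the chain that is optimal for the weights $W_v$. Summing along this chain is a linear operation. It has an invariant functional $\pi$ (Section 3.1) and forgets everything else about its input (Section 3.2). The true optimum is at least the sum along the frozen chain, so $\pi(L_n/\lambda^n)$ is nondecreasing, and this forces convergence (Section 3.3).

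Fix any pair $(\lambda,\nu)$ as in Proposition 1. By (4) and Kolmogorov's extension theorem, we can attach a weight $W_v$ of law $\nu$ to every vertex so that:

- at each vertex $v$, $\lambda W_v$ is the maximum of $\sum_{i\in I}W_{vi}$ over the sets $I$ on which $\gamma_v$ is increasing;
- the weighted subtrees at depth $n$ are independent copies of the whole weighted tree, and are independent of $\mathcal F_n$.

This is the invariant recursive tree process of [3]. Write $W=W_\emptyset$. Random variables are now functions of the weighted tree, and $T^nW=\lambda^nW$.

At each vertex select a maximizing set $I_v$, taking the first in a fixed list of the subsets of $[m]$ if there is a tie. If $i\in I_v$, then raising $W_{vi}$ alone leaves $I_v$ unchanged. Let
$$G_n=\{v\in[m]^n:\ v_k\in I_{v|k-1}\text{ for }1\le k\le n\}.$$
This is a chain of total weight $\lambda^nW$, so it is optimal. It is determined by $\mathcal F_n$ and the weights at depth $n$. Define a linear operator by
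$$QX=\frac1\lambda\sum_{i\in G_1}X_i,\qquad\text{so that}\qquad Q^nX=\lambda^{-n}\sum_{v\in G_n}X_v .$$
Then $QW=W$, and $\lambda^{-n}T^nX\ge Q^nX$ for $X\ge0$.

### 3.1 An invariant functional

Let $\mathbb E_{i,w}$ denote expectation when $W_i$ is set equal to $w>0$, the root label and the other weights at depth one keep their laws, and $G_1$ and $W$ are computed from these. For a function $f$ on $(0,\infty)$ of polynomial growth put
$$Kf(w)=\frac1\lambda\sum_{i=1}^m\mathbb E_{i,w}\big[\mathbf 1\{i\in G_1\}f(W)\big].$$
Conditioning on the $i$th subtree and iterating gives, for $X\in L^2$,
$$\mathbb E[f(W)\,Q^nX]=\mathbb E[K^nf(W)\,X]. \tag{5}$$
Taking $X=W$ shows that $K$ preserves $\langle f\rangle:=\mathbb E[f(W)W]$. Both $\mathbf 1\{i\in G_1\}$ and $W$ are nondecreasing in $w$. So $K$ maps nonnegative nondecreasing functions to functions of the same kind.

The next proof adapts the drift and minorization argument for Markov chains (see [10]) to this cone of functions.

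**Proposition 2.** *There are an integer $r$, constants $\delta,B_0>0$ and a function $h$ such that, with $V(w)=1+w^r$,*
$$\delta\le K^n1\le B_0V\quad(n\ge0),\qquad \delta\le h\le B_0V,\qquad Kh=h,\qquad\langle h\rangle=1 .$$
*For every bounded, nonnegative, nondecreasing $f$,*
$$\sup_{w>0}\frac{|K^nf(w)-\langle f\rangle h(w)|}{V(w)}\longrightarrow0 .$$

*Proof.* Choose $r$ with $m\lambda^{-r-1}<1/16$. Let $\mathcal C_B$ be the set of nondecreasing $f$ with $0\le f\le BV$ and $\langle f\rangle=1$.

We first bound $Kf$ from above. For $t\ge1$ put $g_t(w)=w^r\mathbf 1\{w>t\}$. Then
$$Kg_t(w)\le m\lambda^{-r-1}\,\mathbb E(w+W_2+\dots+W_m)^r\le w^r/8$$
for $w\ge w_0$, where $w_0$ does not depend on $t$. By dominated convergence we may fix $t$ with $Kg_t(w_0)\le1/8$. Since $Kg_t$ is nondecreasing, $Kg_t\le V/8$ everywhere.

Put $B_0=4m/\mathbb E[W;W\ge t]$, which is finite because $W$ is unbounded. Let $B\ge B_0$ and $f\in\mathcal C_B$. From $\langle f\rangle=1$ we get $f(t)\le B_0/(4m)$. Also $f\le f(t)+2Bg_t$ and $K1\le m$. Hence
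$$Kf\le B_0/4+BV/4\le BV/2 .$$

Next we bound $Kf$ from below. Choose $t'$ with $B\,\mathbb E[V(W)W;W>t']\le1/2$. Then $f(t')\ge1/2$. When $\gamma_\emptyset=\mathrm{id}$ and $W_2\ge\lambda t'$, we have $1\in G_1$ and $W\ge t'$, whatever the value $W_1=w>0$. Therefore
$$Kf\ge\delta_B:=\frac{\mu(\mathrm{id})\,\mathbb P(W\ge\lambda t')}{2\lambda},\qquad 0<\delta_B<\tfrac12 .$$

The two bounds show that $Kf\in\mathcal C_B$, and that $Kf=\delta_B+(1-\delta_B)f'$ for some $f'\in\mathcal C_B$. The constant cancels in a difference. By iteration,
$$|K^nf-K^ng|\le(1-\delta_B)^nBV\qquad(f,g\in\mathcal C_B).$$
With $B=B_0$, $f=1$ and $g=K1$, this shows that $K^n1$ converges in the weighted supremum norm. Call the limit $h$ and put $\delta=\delta_{B_0}$. The stated properties of $h$ follow by dominated convergence. If $f\ne0$ is bounded, nonnegative and nondecreasing, then $f/\langle f\rangle$ and $1$ lie in a common $\mathcal C_B$. This gives the last claim. $\square$

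Define $\pi(X)=\mathbb E[h(W)X]$. By (5) and Proposition 2,
$$\pi(QX)=\pi(X),\qquad\pi(W)=1,\qquad\delta\|X\|_1\le\pi(|X|)\le C\|X\|_2 . \tag{6}$$
Here and below, $C$ denotes a constant depending only on $\mu$, $\nu$ and the exponent $s$.

### 3.2 Averaging along the optimal chain

Fix an integer $s\ge4$ so large that $\beta:=m^{1/s}/\lambda<1$.

**Proposition 3.** *There are numbers $\varepsilon_n\to0$ such that, for all $X\in L^s$,*
$$\|Q^nX-\pi(X)W\|_s\le\varepsilon_n\|X\|_s .$$

*Proof.* From (3) and $(1+t)^{1/s}\le1+t$ we get $\|QX\|_s\le\beta\|X\|_s+C\|X\|_1$. By (6),
$$\|Q^nX\|_1\le\delta^{-1}\pi(Q^n|X|)=\delta^{-1}\pi(|X|)\le C\|X\|_2 .$$
Iteration gives an inequality of Doeblin–Fortet type,
$$\|Q^nX\|_s\le\beta^n\|X\|_s+C\|X\|_2 . \tag{7}$$

After subtracting $\pi(X)W$ and scaling, it suffices to treat $X$ with $\pi(X)=0$ and $\|X\|_s\le1$. All limits below are uniform over such $X$. Put $Z=Q^nX$, so $\|Z\|_s\le C$ by (7). For a fixed $f=\mathbf 1_{[t,\infty)}$, equation (5) and Proposition 2 give
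$$\mathbb E[f(W)Z]=\mathbb E\big[(K^nf-\langle f\rangle h)(W)\,X\big]\longrightarrow0\qquad(n\to\infty). \tag{8}$$

Fix $j$ and expand
$$\mathbb E(Q^jZ)^2=\lambda^{-2j}\sum_{|u|=|v|=j}\mathbb E\big[\mathbf 1\{u,v\in G_j\}Z_uZ_v\big].$$
By (5) and the Cauchy–Schwarz inequality, the diagonal terms contribute
$$\lambda^{-j}\,\mathbb E\,Q^j(Z^2)=\lambda^{-j}\,\mathbb E[K^j1(W)\,Z^2]\le C\lambda^{-j}.$$

For $u\ne v$, condition on the subtrees at $u$ and $v$. The expectation becomes $\mathbb E[\kappa(W_u,W_v)Z_uZ_v]$, where $0\le\kappa\le1$ and $\kappa$ does not depend on $n$ or $X$. Approximate $\kappa$ within $\epsilon$ in $L^2(\nu\otimes\nu)$ by a finite linear combination of products $\mathbf 1_{[t,\infty)}\otimes\mathbf 1_{[t',\infty)}$. This changes the expectation by at most $\epsilon\|Z\|_2^2$. For each product the expectation factors, and it tends to zero by (8). So every off-diagonal term tends to zero.

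Thus $\limsup_n\sup_X\|Q^nX\|_2^2\le C\lambda^{-j}$ for every $j$, and $Q^nX\to0$ in $L^2$ uniformly. Applying (7) to $Q^nX$ gives $\|Q^{n+k}X\|_s\le C\beta^k+C\|Q^nX\|_2$. Let $n\to\infty$ and then $k\to\infty$. $\square$

### 3.3 Convergence

*Proof of Theorem 3.* Put $X_n=L_n/\lambda^n$ and $c_n=\pi(X_n)$. The weights at depth $n$ have mean one and are independent of $\mathcal F_n$. Jensen's inequality for $\Phi_n$ therefore gives
$$X_n\le\mathbb E[W\mid\mathcal F_n].$$
Thus $(X_n)$ is bounded in every $L^s$.

By (2), $X_n\ge Q^{n-k}X_k$ for $n\ge k$. Applying $\pi$ shows that $c_n$ is nondecreasing. It is bounded and $c_0\ge\delta$, so $c_n\uparrow c$ with $0<c<\infty$. The nonnegative variable $X_n-Q^{n-k}X_k$ has $\pi$-value $c_n-c_k$. By (6),
$$\|X_n-cW\|_1\le\delta^{-1}(c-c_k)+\|Q^{n-k}X_k-c_kW\|_1+(c-c_k).$$
Let $n\to\infty$, using Proposition 3, and then let $k\to\infty$. This gives $X_n\to cW$ in $L^1$. The moment bounds upgrade this to every $L^s$, and $\mathbb EX_n\le1$ gives $c\le1$.

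In particular $W$ is a function of the labels alone. The argument applies to every pair $(\lambda,\nu)$ in Proposition 1. It identifies $\lambda$ as $\lim(\mathbb EL_n)^{1/n}$ and $\nu$ as the limit law of $L_n/\mathbb EL_n$. So the pair is unique. $\square$

## 4. Rates of Convergence

### 4.1 Introduction

This section sharpens Theorem 3 and completes the proof of Theorem 1. The notation of Section 3 stays in force.

**Theorem 4.** *The law $\nu$ has no atoms. For every $s<\infty$ there are $C<\infty$ and $\theta<1$ such that*
$$\|L_n/\lambda^n-cW\|_s\le C\theta^n .$$
*In particular, $L_n/\lambda^n\to cW$ almost surely.*

The two assertions are linked. Without atoms the optimal chain is unique, and a small change in the weights seldom moves it. The recursion is then nearly linear, so Proposition 3 yields a contraction.

### 4.2 The limit has no atoms

Let $\mathcal A$ be the set of atoms of $\nu$, and suppose that $\nu(\mathcal A)>0$. We show first that $\nu(\mathcal A)=1$, and then that this is impossible.

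For $|v|=n$, let $S_v$ be the maximum of $\sum_{u\in I\setminus\{v\}}W_u$ over chains $I$ containing $v$. It is independent of $W_v$. If $v\in G_n$, then $\lambda^nW=S_v+W_v$. If also $W\in\mathcal A$, then $W_v$ lies in the countable set $\lambda^n\mathcal A-S_v$. By independence, this forces $W_v\in\mathcal A$ outside a null event.

So for $X=\mathbf 1\{W\notin\mathcal A\}$ we have $Q^nX=0$ almost surely on $\{W\in\mathcal A\}$. Since $Q^nX\to\pi(X)W$ and $W>0$, it follows that $\pi(X)=0$. By (6), $\nu(\mathcal A)=1$.

Now take a second, independent family of labels. Let $W^{(n)}$ be the value of $W$ when the labels at depth $n$ and beyond are replaced by the new ones. Given $\mathcal F_n$, the variables $W$ and $W^{(n)}$ are independent and identically distributed. Put
$$p_n=\mathbb P(W^{(n)}>W)=\tfrac12\,\mathbb P(W^{(n)}\ne W).$$
By martingale convergence,
$$1-2p_n=\sum_{a\in\mathcal A}\mathbb E\big[\mathbb P(W=a\mid\mathcal F_n)^2\big]\longrightarrow\sum_{a\in\mathcal A}\mathbb P(W=a)=1 .$$
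Thus $p_n\to0$.

On the other hand, $\lambda^jW^{(n+j)}=\Phi_j\big((W_v^{(n)})_{|v|=j}\big)$. Hence $W^{(n+j)}>W$ whenever exactly one weight at depth $j$ changes, that weight increases, and its vertex lies in $G_j$. Apply (5) with $f=1$ to the conditional probability of $\{W^{(n)}>W\}$ given the original labels. Since $K^j1\ge\delta$,
$$\sum_{|v|=j}\mathbb P\big(v\in G_j,\ W_v^{(n)}>W_v\big)\ge\delta\lambda^jp_n .$$
Changes in different subtrees are independent. Removing the cases where a second weight changes leaves
$$p_{n+j}\ge\delta\lambda^jp_n-2m^{2j}p_n^2 .$$

Fix $j$ with $\delta\lambda^j\ge3$. Then $p_{n+j}\ge2p_n$ for all large $n$. As $p_n\to0$, this forces $p_n=0$ for large $n$. But then $W$ is $\mathcal F_n$-measurable and takes finitely many values, contrary to Proposition 1. So $\nu$ has no atoms. $\square$

### 4.3 A contraction

*Proof of Theorem 4.* It remains to prove the rate, and it suffices to take $s$ as in Section 3.2. Put $D_n=X_n-c_nW$. Then $\pi(D_n)=0$ and $\|D_n\|_s\to0$. Fix $j$ and set
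$$U_n=X_{n+j}-Q^jX_n\ge0,\qquad Z_n=\sum_{|v|=j}|(D_n)_v| .$$

The weights $W_v$ at depth $j$ are independent and have no atoms. So distinct chains almost surely have distinct total weights. Let $\Delta>0$ be the gap between the weight of $G_j$ and that of the next best chain.

Let $J$ be an optimal chain for the weights $(X_n)_v=c_nW_v+(D_n)_v$. If $J=G_j$, then $U_n=0$. Otherwise $0\le\lambda^jU_n\le Z_n-c_n\Delta$. As $c_n\ge\delta$,
$$0\le U_n\le\lambda^{-j}Z_n\mathbf 1_{E_n},\qquad E_n=\{Z_n\ge\delta\Delta\}.$$
Since $Z_n\to0$ in probability, $\mathbb P(E_n)\to0$.

Expand $Z_n^s$. The pure powers have total expectation $m^j\|D_n\|_s^s$. Each mixed term is a product of independent factors with exponents at most $s-1$, so its $L^{s/(s-1)}$ norm is at most $\|D_n\|_s^s$. Hölder's inequality gives
$$\mathbb E[Z_n^s\mathbf 1_{E_n}]\le\big(m^j+m^{js}\,\mathbb P(E_n)^{1/s}\big)\|D_n\|_s^s .$$
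Consequently $\|U_n\|_s\le2\beta^j\|D_n\|_s$ once $n$ is large in terms of $j$.

We have $c_{n+j}-c_n=\pi(U_n)$, and so
$$D_{n+j}=Q^jD_n+U_n-\pi(U_n)W .$$
By Proposition 3 and (6), for large $n$,
$$\|D_{n+j}\|_s\le(\varepsilon_j+C\beta^j)\|D_n\|_s ,$$
where $C$ does not depend on $j$. Choose $j$ so that the factor is at most $1/2$. Then $\|D_n\|_s$ decays exponentially. So does $c_{n+j}-c_n\le C\|U_n\|_s$, and summing shows the same for $c-c_n$. This proves the rate. Almost sure convergence follows from the Borel–Cantelli lemma. $\square$

### 4.4 The exponent for $C_2$

Theorems 3 and 4, with $\alpha_p=\log\lambda/\log p$, give all of Theorem 1 except the numerical bounds. Those follow from the next result.

**Proposition 4.** *For $\mu$ uniform on $C_2$, we have $1.59\le\lambda<1.623$.*

*Proof.* Let $Z$ be uniform on $(z_1,z_2,z_3,z_4)=(589,864,1046,1500)$. The label and two independent copies of $Z$ have 32 equally likely outcomes. Split them into four groups of eight, according to the resulting value of $TZ$:

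| group | maxima | sums | total |
|---|---|---|---|
| 1 | $z_1$ once; $z_2$, $z_3$ three times each | $2z_1$ | 7497 |
| 2 | $z_3$ twice; $z_4$ four times | $z_1+z_2$ twice | 10998 |
| 3 | $z_4$ three times | $2z_2$; $z_1+z_3$, $z_2+z_3$ twice each | 13318 |
| 4 | none | the other eight | 19090 |

The mean of group $i$ is at least $1.59z_i$. By Jensen's inequality, $\mathbb Eg(TZ)\ge\mathbb Eg(1.59Z)$ for every nondecreasing convex $g$. Applying this to one coordinate of $\Phi_n$ at a time gives $\mathbb ET^{n+1}Z\ge1.59\,\mathbb ET^nZ$. Since $T^nZ\le1500L_n$, we get $\lambda\ge1.59$.

For the upper bound put $d=\lambda-3/2$ and $b=\operatorname{Var}W$. The first two moments of (4) read
$$\mathbb E|W_1-W_2|=4d,\qquad\lambda^2(1+b)=\tfrac52+\tfrac32b+\tfrac14\mathbb E|W_1^2-W_2^2| .$$
We have $|W_1^2-W_2^2|\le(W_1-1)^2+(W_2-1)^2+2|W_1-W_2|$. Substituting this gives
$$b\,(\tfrac14+3d+d^2)\le\tfrac14-d-d^2 .$$
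The distribution function $F$ of $W$ is continuous, so $F(W)$ is uniform and $d=\mathbb E[(W-1)(F(W)-\tfrac12)]$. The Cauchy–Schwarz inequality gives $b\ge12d^2$. Hence
$$12d^2(\tfrac14+3d+d^2)\le\tfrac14-d-d^2 .$$
The left side increases with $d$ and the right side decreases. At $d=0.123$ the left side exceeds $0.115$ and the right side is below $0.112$. So $d<0.123$. $\square$

## 5. Two Theorems About Search Trees

This section treats the height, first for iterated wreath products and then for a single one. Both results rest on a decomposition over blocks, of the kind used in [13].

### 5.1 Heights and records

The search tree of $\sigma$ has root $\sigma(1)$. Its left and right subtrees are built in the same way from the smaller and the larger entries. Position $y<x$ is an ancestor of position $x$ exactly when no position before $y$ has a value between $\sigma(y)$ and $\sigma(x)$.

Let $R^+(\sigma)$ and $R^-(\sigma)$ count the left-to-right maxima and minima. Let $A^+(\gamma,i)$ be the set of proper ancestors $j$ of $i$ in the tree of $\gamma$ with $\gamma(j)<\gamma(i)$. Let $A^-(\gamma,i)$ be the set of the other proper ancestors.

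**Proposition 5.** *For $\sigma=\gamma[\tau_1,\dots,\tau_m]$,*
$$H(\sigma)=\max_i\Big\{H(\tau_i)+\sum_{j\in A^+(\gamma,i)}R^+(\tau_j)+\sum_{j\in A^-(\gamma,i)}R^-(\tau_j)\Big\}.$$

*Proof.* Let $x$ lie in block $i$. Its ancestors within that block are its ancestors in $\tau_i$. Let $y$ lie in a block $j<i$ with $\gamma(j)<\gamma(i)$. Blocks before $j$ contain no value between $\sigma(y)$ and $\sigma(x)$ exactly when $j\in A^+(\gamma,i)$. Earlier positions in block $j$ contain none exactly when $y$ is a left-to-right maximum of that block. The case $\gamma(j)>\gamma(i)$ is symmetric. $\square$

### 5.2 Iterated wreath products

Return to the labelled tree, with $0<\mu(\mathrm{id})<1$. Put $\rho^\pm=\mathbb ER^\pm(\gamma_\emptyset)$ and $\rho=\max(\rho^+,\rho^-)$, so $\rho>1$.

A word $v$ is the position of a left-to-right maximum of $\sigma_n$ exactly when each $v_k$ is such a position for $\gamma_{v|k-1}$. The same holds for minima. So $R^\pm(\sigma_n)$ are Galton–Watson processes with offspring in $[m]$ and means $\rho^\pm$.

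The martingale $R^\pm(\sigma_n)/(\rho^\pm)^n$ is bounded in every $L^s$. Indeed it is constant if $\rho^\pm=1$, and otherwise (3) applies as in Proposition 1. Hence
$$M^\pm=\lim_n\rho^{-n}R^\pm(\sigma_n)$$
exist almost surely. By Doob's inequality, $M^*=\sup_{n,\pm}\rho^{-n}R^\pm(\sigma_n)$ has all moments.

**Theorem 5.** *Almost surely and in every $L^s$ with $s<\infty$,*
$$\frac{H(\sigma_n)}{\rho^n}\longrightarrow Y=\sup_{v\in[m]^{\mathbb N}}\ \sum_{k\ge1}\rho^{-k}\sum_\pm\ \sum_{j\in A^\pm(\gamma_{v|k-1},\,v_k)}M^\pm_{(v|k-1)j}.$$
*The limit is almost surely positive and has unbounded support.*

*Proof.* Iterate Proposition 5. This expresses $(H(\sigma_n)-1)/\rho^n$ by the same formula as $Y$, with the sum restricted to $k\le n$ and each $M^\pm_u$ replaced by $\rho^{-(n-k)}R^\pm(\sigma_{n-k})_u$.

In both formulas the $k$th term is at most
$$\xi_k=m\rho^{-k}\max_{|u|=k}M_u^*,\qquad\text{and}\qquad\|\xi_k\|_s\le m\,(m^{1/s}/\rho)^k\,\|M^*\|_s .$$
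This is the usual estimate for discounted tree sums [3]. Taking $s$ large shows that $\sum_k\xi_k$ has all moments.

For fixed $k_0$, the terms with $k\le k_0$ involve finitely many vertices, so they converge almost surely, uniformly in $v$. The other terms total at most $\sum_{k>k_0}\xi_k$. This proves almost sure convergence, and dominated convergence gives the rest.

Choose the sign with $\rho^\pm=\rho$. Then $Y\ge M^\pm$, because the records lie on one path from the root. The variable $M^\pm$ has mean one, and $\rho M^\pm$ is a sum of $R^\pm(\gamma_\emptyset)$ independent copies of it. The offspring number is at least one, so $M^\pm>0$ almost surely. It is also nonconstant, since $0<\mu(\mathrm{id})<1$, so it sometimes exceeds $\rho$. As in Proposition 1, $M^\pm$ is therefore unbounded. $\square$

*Proof of Theorem 2.* Here $\rho^+=\rho^-=3/2$ and $\mathbb EM^\pm=1$. Only $\mathbb EY>2$ remains. In the limit, Proposition 5 becomes
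$$\tfrac32Y=\max(Y_1,\,M_1^\pm+Y_2)=M_1^\pm+Y_2+(Y_1-M_1^\pm-Y_2)_+ ,$$
with sign $+$ exactly when $\gamma_\emptyset=\mathrm{id}$. Taking expectations gives
$$\mathbb EY\ge2+\mathbb E(Y_1-M_1^+-Y_2)_+ .$$
Now $Y-M^+\ge M^--M^+$. Given that all labels at depth less than $j$ are transpositions, $M^--M^+$ has mean $(2^j-1)/(3/2)^j$, which tends to infinity. So $Y_1-M_1^+$ is unbounded above. It is independent of $Y_2$, so the last expectation is positive. $\square$

### 5.3 A single wreath product

Let $\Gamma\subseteq S_k$. A uniform element of $\Gamma^n\rtimes S_n$ is $\sigma=\gamma[\tau_1,\dots,\tau_n]$, with $\gamma\in S_n$ and $\tau_i\in\Gamma$ independent and uniform. Put $\ell_k=1+\frac12+\dots+\frac1k$.

For $\Gamma=S_k$, Peca-Medlin and Zhong [13] found the limit of $H(\sigma)/\log k$ for fixed $n$, and made two conjectures:

- for fixed $k$ and $n\to\infty$, $H(\sigma)/\log n$ tends to $c^*\ell_k$;
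- when both parameters grow, $H(\sigma)$ has order $\log k\log n$.

The first fails for every $k\ge2$. The second holds, with constant $c^*$.

**Theorem 6.** *Let $\sigma$ be uniform in $\Gamma^n\rtimes S_n$.*

*(a) Fix $\Gamma\subseteq S_k$ and put $\varphi^\pm(x)=\mathbb Ex^{R^\pm(\tau_1)}$. As $n\to\infty$, in probability,*
$$\frac{H(\sigma)}{\log n}\longrightarrow c(\Gamma)=\min_{x>1}\frac{\varphi^+(x)+\varphi^-(x)-1}{\log x}.$$
*Moreover $c(S_k)>c^*\ell_k$ for all $k\ge2$.*

*(b) Let $\Gamma=S_k$, and let $k,n\to\infty$ at any relative rates. Then $H(\sigma)/(\log k\log n)\to c^*$ in probability.*

For instance, $c(S_2)=\min_{x>1}(x^2+x-1)/\log x\approx6.72$, while $c^*\ell_2\approx6.47$.

*Proof.* Complete the tree of $\gamma$ with its $n+1$ external nodes. Give the right and left edges below node $i$ the lengths $R^+(\tau_i)$ and $R^-(\tau_i)$. Let $D$ be the largest distance from the root to an external node. Proposition 5 and $R^\pm\le H$ give
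$$D\le H(\sigma)\le D+\max_iH(\tau_i). \tag{9}$$

(a) We use the continuous-time embedding of Pittel [15]; weighted heights in general are treated by Broutin and Devroye [6]. Start with one particle at $0$. After an exponential time of mean one, each particle is replaced by two, displaced by $R^-(\tau)$ and $R^+(\tau)$ for a fresh uniform $\tau\in\Gamma$. At the time $t_n$ of the $n$th split, the rightmost position has the law of $D$. The waiting times between splits are independent exponentials with means $1,\frac12,\frac13,\dots$, so $t_n/\log n\to1$ almost surely.

Observed at integer times, the particles form a supercritical branching random walk that cannot die out. Its first-generation positions $y$ satisfy
$$\psi(\theta):=\log\mathbb E\sum_ye^{\theta y}=\varphi^+(e^\theta)+\varphi^-(e^\theta)-1<\infty .$$
For such a walk, the Hammersley–Kingman–Biggins theorem [5] states that the rightmost position at time $t$, divided by $t$, tends almost surely to $\inf_{\theta>0}\psi(\theta)/\theta$. The rightmost position is nondecreasing, so the limit also holds along real times. Since $H(\tau_i)\le k$, (9) gives the stated convergence. The minimum is attained, because the ratio tends to infinity at both ends of $(1,\infty)$.

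For $\Gamma=S_k$, Rényi's theorem [16] says that $R^+$ and $R^-$ are each distributed as a sum of independent indicators with means $1,\frac12,\dots,\frac1k$. Thus both generating functions equal
$$\varphi_k(x)=\prod_{j=1}^k\Big(1+\frac{x-1}j\Big).$$
For $k\ge2$ and $x>1$, strict convexity gives $\varphi_k(x)>x^{\ell_k}$. Taking $z=x^{\ell_k}$ in (1) shows that $(2\varphi_k(x)-1)/\log x>c^*\ell_k$. This holds in particular at the minimizing $x$.

(b) Inserting the $j$th entry of a uniform permutation replaces a uniformly chosen one of $j$ external nodes by two deeper ones. Hence, summing over the external nodes $e$ of the tree of $\gamma$,
$$\mathbb E\sum_ez^{\operatorname{depth}(e)}=\prod_{j=1}^n\Big(1+\frac{2z-1}j\Big)\le e^{(2z-1)\ell_n}\qquad(z\ge1). \tag{10}$$
Given $\gamma$, the edge lengths along a path are independent with generating function $\varphi_k$. We may therefore substitute $z=\varphi_k(x)$ in (10), as Diaconis and Tung do for the number of cycles in a wreath product [9, Section 2.5]. This gives
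$$\mathbb Ex^D\le e^{(2\varphi_k(x)-1)\ell_n}\qquad(x\ge1).$$
Let $z_*$ be the minimizer in (1), and take $x=1+(\log z_*)/\ell_k$. Then $\varphi_k(x)\le z_*$ and $\ell_k\log x\to\log z_*$. For fixed $\epsilon>0$, Markov's inequality gives
$$\mathbb P\big(D\ge(1+\epsilon)c^*\ell_k\ell_n\big)\le\exp\big\{-(\epsilon+o(1))(2z_*-1)\ell_n\big\}\longrightarrow0 .$$
Next, (10) for $S_k$ with $z=2$ gives $\mathbb P(\max_iH(\tau_i)\ge u)\le ne^{3\ell_k}2^{-u}$. So the last term of (9) is $O(\ell_k+\ell_n)=o(\ell_k\ell_n)$ in probability. This proves the upper bound.

For the lower bound choose, using $\gamma$ alone, a deepest external node. By Devroye's theorem its depth is $(c^*+o(1))\ell_n$ in probability. Given $\gamma$, its distance from the root is a sum of that many independent terms, each with mean $\ell_k$ and variance at most $\ell_k$. By Chebyshev's inequality this distance is $(c^*+o(1))\ell_k\ell_n$ in probability. Now (9) completes the proof. $\square$

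## References

[1] M. Abért, B. Virág, Dimension and randomness in groups acting on rooted trees, *J. Amer. Math. Soc.* 18 (2005) 157–192.

[2] A. Adhikari, J. Borga, T. Budzinski, W. Da Silva, D. Sénizergues, The longest increasing subsequence of Brownian separable permutons, arXiv:2506.19123.

[3] D. Aldous, A. Bandyopadhyay, A survey of max-type recursive distributional equations, *Ann. Appl. Probab.* 15 (2005) 1047–1110.

[4] A. Auffinger, D. Cable, Pemantle's min-plus binary tree, arXiv:1709.07849.

[5] J. D. Biggins, The first- and last-birth problems for a multitype age-dependent branching process, *Adv. Appl. Probab.* 8 (1976) 446–459.

[6] N. Broutin, L. Devroye, Large deviations for the weighted height of an extended class of trees, *Algorithmica* 46 (2006) 271–297.

[7] S. Chatterjee, P. Diaconis, A Vershik–Kerov theorem for wreath products, arXiv:2408.04364.

[8] L. Devroye, A note on the height of binary search trees, *J. ACM* 33 (1986) 489–498.

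[9] P. Diaconis, N. Tung, Poisson approximation for large permutation groups, arXiv:2408.06611.

[10] M. Hairer, J. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, in: *Seminar on Stochastic Analysis, Random Fields and Applications VI*, Birkhäuser, 2011, 109–117.

[11] B. Hambly, J. Jordan, A random hierarchical lattice: the series-parallel graph and its properties, *Adv. Appl. Probab.* 36 (2004) 824–838.

[12] J. Peca-Medlin, C. Zhong, On the longest increasing subsequence and number of cycles of butterfly permutations, arXiv:2410.20952.

[13] J. Peca-Medlin, C. Zhong, Heights of butterfly trees, arXiv:2507.04505.

[14] J. Peca-Medlin, C. Zhong, Cycle statistics of butterfly permutations, arXiv:2612.49419.

[15] B. Pittel, On growing random binary trees, *J. Math. Anal. Appl.* 103 (1984) 461–480.

[16] A. Rényi, Théorie des éléments saillants d'une suite d'observations, *Ann. Fac. Sci. Univ. Clermont-Ferrand* 8 (1962) 7–13.

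[17] D. Romik, *The Surprising Mathematics of Longest Increasing Subsequences*, Cambridge University Press, 2015.
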